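\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\newenvironment{proof}{\noindent {\em Proof. }}{\hfill $\Box$\medskip}
\newtheorem{nummer}{}[section]
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\renewcommand{\phi}{\varphi}
\newcommand{\A}{{\rm Alt}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rf}[1]{{\rm(\ref{#1})}}

\begin{document}
\title{A short proof of Cuypers' theorem on linear groups\\
over $\F_2$ generated by elements of order $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Cuypers determined the irreducible linear groups over $\F_2$, in finite or
infinite dimension, that are generated by a class of elements of order $3$
with $2$-dimensional commutator space. We give a shorter proof. It needs
neither the classification of cotriangular spaces nor the coordinatization
of projective spaces.\\

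\noindent
MSC 2020: 20E45, 20H30, 51A50\\
Keywords: linear groups, elements of order $3$, reflections, symplectic forms
\end{abstract}

\section{Introduction}

Groups generated by elements of order $3$ with $2$-dimensional commutator on
an $\F_2$-space occur in Chermak's work on quadratic pairs
\cite{chermak1,chermak2}, as subgroups of finite symplectic groups.
Cuypers \cite{cuy} classified them without assuming an invariant form or
finite dimension, by geometric methods in the line of Cameron and Hall
\cite{ch} and of Cohen, Cuypers and Sterk \cite{ccs}. For the groups over
$\F_2$ his proof invokes Hall's classification of cotriangular spaces
\cite{hall1,hall2}. For the groups over $\F_4$ it builds a projective space
out of four kinds of spreads, coordinatizes it, and in the linear case
refers to \cite{ccs} for the last step.

We give a direct proof of his result. The groups are defined in Section 2,
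and $\omega$ is a generator of $\F_4^*$.

\begin{nummer}{\bf Theorem (Cuypers \cite{cuy}).}\label{main}
Let $V$ be an $\F_2$-space with $\dim V\geq 3$, possibly infinite. Let $D$ be
a conjugacy class of $G\leq\GL(V)$ which generates $G$ and consists of
elements $d$ of order $3$ with $\dim[V,d]=2$. If $[V,G]=V$ and $C_V(G)=0$,
then one of the following holds.
\begin{enumerate}
\item $G={\rm T}(V,\Phi)$ for a separating subspace $\Phi$ of $V^*$.
\item $\dim V=3$, $G=7:3$, and $D$ is either of its two classes of elements
of order $3$.
\item $\dim V=4$, $G=\A_7<\A_8\simeq\GL(4,2)$, and $D$ consists of the
products of two disjoint $3$-cycles.
\item $\dim V\geq6$ and $G={\rm FSp}(V,f)$, where $f$ is a nondegenerate
symplectic form.
\item $\dim V\geq6$ and $G={\rm F}\Omega(V,Q)$, where $Q$ is a quadratic form
whose bilinear form is nondegenerate.
\item $G={\rm FAlt}(\Omega)$ with $|\Omega|\geq5$, and $D$ consists of the
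$3$-cycles. Here $V$ is the even weight module $E\F_2\Omega$, taken modulo
the all one vector if $|\Omega|$ is finite and even.
\item $V$ has a $G$-invariant $\F_4$-structure $V_4$, and
$G={\rm R}(V_4,\Phi)$ for a separating subspace $\Phi$ of $V_4^*$.
\item $V$ has a $G$-invariant $\F_4$-structure $V_4$, and $G={\rm FU}(V_4,h)$
for a nondegenerate Hermitian form $h$.
\end{enumerate}
In {\rm(a)}, {\rm(d)} and {\rm(e)}, $D$ contains every element of $G$ of
order $3$ with $2$-dimensional commutator. In {\rm(g)} and {\rm(h)}, $D$
consists of all reflections in $G$ with eigenvalue $\omega$.
\end{nummer}

The wording differs from \cite{cuy} in two details. The reflections in (g)
and (h) form two mutually inverse classes, so we specify the eigenvalue. In
(f) we construct $\Omega$ so that $D$ consists of $3$-cycles even when
$|\Omega|=6$.

As in \cite{cuy}, we call the spaces $[V,d]$ lines and distinguish whether or
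not two of them meet. There are three main savings. First, in the presence of
a symplectic form we decompose the points along $V=[V,d]\oplus C_V(d)$ for a
single $d$. This gives a set $Y\subseteq C_V(d)$ closed under sums of
orthogonal vectors. Either $Y$ displays the set $\Omega$ of case (f), or
$Y+Y=C_V(d)$, and this one equation yields the symplectic, orthogonal and
unitary groups. Second, the $\F_4$-structure is read off from the projections
$d+d^2$. Third, adjoining one transvection to $G$ makes disjoint lines meet,
so the groups over $\F_4$ need no geometry of their own.

Some steps are adapted from \cite{cuy}. They are marked where they occur and
are proved in full. Statements \rf{clique}--\rf{quadric} reprove the part of
the work of Shult \cite{shult} and Hall that is needed here; for finite
dimension see also McLaughlin \cite{mcl}. The one-or-all property of polar
spaces \cite{bs} underlies \rf{two}. The directed graph of Section 4 is an
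analogue of the transvection graph, whose cycles are known to determine the
field of definition; see \cite[\S3]{ghs} and \cite[\S3]{eberhard}.

Section 2 defines the groups and lists the three textbook facts that we use.
Section 3 leads to cases (a)--(f), and Section 4 to cases (g) and (h).

\section{The groups and their forms}

Groups act on the right, and $X^\#$ denotes the set of nonzero vectors in $X$.
A space of linear functionals is \emph{separating} if their common kernel is
$0$ (in \cite{cuy} it is said to annihilate the space).

For nonzero $v\in V$ and $\phi\in V^*$ with $\phi(v)=0$, let $t_{v,\phi}$ be
the \emph{transvection} $x\mapsto x+\phi(x)v$. Those with $\phi\in\Phi$
generate ${\rm T}(V,\Phi)$.

A nondegenerate symplectic form $f$ is preserved by the transvections
$t_v\colon x\mapsto x+f(x,v)v$. Its \emph{finitary} isometries, that is,
those $g$ with $\dim[V,g]<\infty$, form the group ${\rm FSp}(V,f)$. If $Q$ is
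a quadratic form with bilinear form $f$, then ${\rm F}\Omega(V,Q)$ is the
derived subgroup of the group of finitary isometries of $Q$.

The group ${\rm FAlt}(\Omega)$ consists of the even permutations of $\Omega$
with finite support. It acts on the space $E\F_2\Omega$ of finite subsets of
even size and preserves the symplectic form $|S\cap T| \bmod 2$. The radical
of this form is spanned by the all one vector $\Omega$ if $|\Omega|$ is
finite and even, and is $0$ otherwise. The transposition $(\alpha\,\beta)$
acts as $S\mapsto S+|S\cap\{\alpha,\beta\}|\,\{\alpha,\beta\}$.

A \emph{reflection} of an $\F_4$-space $V_4$ is a map $x\mapsto x+\phi(x)v$
with $\phi\in V_4^*$ and $\phi(v)\neq0,1$. Its \emph{center} is
$\langle v\rangle$ and its \emph{axis} is $\ker\phi$. The reflections with
$\phi\in\Phi$ generate ${\rm R}(V_4,\Phi)$, and those preserving a Hermitian
form $h$ generate ${\rm FU}(V_4,h)$.

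\begin{nummer}\label{facts}
\begin{enumerate}
\item $\GL(4,2)\simeq\A_8$.
\item {\rm(Jordan)} A finite primitive permutation group containing a
$3$-cycle contains the alternating group.
\item Let $f$ and $Q$ be as above, with $\dim V\geq6$. The products of an even
number of transvections $t_v$ form ${\rm FSp}(V,f)$. If only vectors with
$Q(v)=1$ are used, they form ${\rm F}\Omega(V,Q)$.
\end{enumerate}
\end{nummer}

See \cite[13.3]{wielandt} for (b), and \cite{taylor} for (a) and for (c) in
finite dimension. The general case of (c) follows, because a finitary
isometry $g$ centralizes $U^\perp$ for any nondegenerate finite-dimensional
$U\geq[V,g]$.

\section{Intersecting lines and groups over $\F_2$}

From now on $V$, $G$ and $D$ are as in Theorem \ref{main}. For $e\in\GL(V)$ of
order $3$ with $\dim[V,e]=2$, put
$$l_e=[V,e],\qquad \pi_e=e+e^2 .$$
Then $\pi_e$ is idempotent, with image $l_e$ and kernel $C_V(e)$. So
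$V=l_e\oplus C_V(e)$, and $e$ permutes $l_e^\#$ cyclically. Hence a subspace
is $e$-invariant if and only if it contains $l_e$ or lies in $C_V(e)$.

The set $P=\bigcup_{e\in D}l_e^\#$ is a $G$-orbit spanning $V$. We call its
members \emph{points}. We fix $d\in D$ for the rest of the paper and put
$$l=l_d,\qquad C=C_V(d),\qquad Y=\{y\in C\mid y+l^\#\subseteq P\},\qquad
Z=P\cap C .$$

\begin{nummer}\label{basic}
$G$ is irreducible, $P=Z\cup(Y+l^\#)$, and $Y$ contains $0$ and spans $C$.
\end{nummer}

\begin{proof}
A nonzero $G$-invariant subspace is not centralized by $G$. So it contains
one, and then all, of the $l_e$ with $e\in D$, and equals $V$. The formula for
$P$ holds because $P$ is $d$-invariant. Clearly $0\in Y$, so $P\setminus C$
spans $M=l+\langle Y\rangle$. Let $e\in D$. If $l_e\leq C$, then $e$ preserves
$P\setminus C$. Otherwise two points of $l_e$ lie outside $C$, and
$l_e\leq M$. In both cases $Me=M$. Thus $M=V$.
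\end{proof}

\begin{nummer}\label{class}
If $x,e\in\GL(V)$ have order $3$ and the same $2$-dimensional commutator $m$,
then $x$ or $x^{-1}$ is conjugate to $e$ in $\langle x,e\rangle$.
\end{nummer}

\begin{proof}
We may assume that $x$ and $e$ agree on $m$. Then $n=xe^{-1}$ has the form
$1+\nu$ with $V\nu\leq m\leq\ker\nu$. Such maps form an elementary abelian
$2$-group, and $(1+\nu)^e=1+\nu e$. So $nn^en^{e^2}=1$, and $g=n^{e^2}$
satisfies $e^g=gg^{e^{-1}}e=ne=x$.
\end{proof}

To serve both sections, we set up the geometry for any group $H$ with
$G\leq H\leq\GL(V)$ that preserves $P$. Let $E=d^H\supseteq D$. A \emph{line}
is a space $l_e$ with $e\in E$; its three nonzero vectors are points. Two
points are \emph{collinear} if they span a line, so no point is collinear with
itself. A \emph{plane} is a $3$-space spanned by two lines. It is \emph{full}
if its seven $2$-spaces are all lines. In \rf{planes}--\rf{dichotomy}
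\emph{we assume that there is a plane}. The first statement is essentially
\cite[3.4]{cuy}.

\begin{nummer}\label{planes}
\begin{enumerate}
\item If a plane $W$ is not full, then its lines are the four $2$-spaces
missing some $r\in W^\#$, and every $e\in E$ with $l_e\leq W$ fixes $r$.
\item A point $v$ is collinear with $0$, $2$ or $3$ points of a line $l_e$. If
the number is $2$, the remaining point is $v\pi_e$. If it is $3$, then
$\langle v,l_e\rangle$ is a full plane.
\end{enumerate}
\end{nummer}

\begin{proof}
(a) Let $l_e\leq W$ and $C_W(e)=\langle r\rangle$. The orbits of
$\langle e\rangle$ on the $2$-spaces of $W$ are $\{l_e\}$, the three on $r$,
and the other three. So $W$ contains exactly four lines. If three of them
passed through $r$, say $l_a$ among them, then $a$ would fix $r$, the only
point of $W$ on three of its lines. But $a$ fixes no point of $l_a$.

(b) This is clear if $v\in l_e$. Otherwise, if the number is not $0$, then
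$\langle v,l_e\rangle$ is a plane. If it is full, the number is $3$. If not,
then $v=r+v\pi_e$ and (a) applies.
\end{proof}

\begin{nummer}\label{connected}
The collinearity graph on $P$ is connected, of diameter at most $2$.
\end{nummer}

\begin{proof}
Let $W$ be a plane and $A$ the component containing the points of its lines.
At most one vector of $W^\#$ lies outside $A$. Suppose that
$E_0=\{e\in E\mid Ae\neq A\}$ is not empty. An element of $E_0$ fixes no point
of $A$, but it fixes some vector of $W^\#$. So all of $E_0$ fix the same
vector, and $X=\bigcap_{e\in E_0}C_V(e)$ is neither $0$ nor $V$. Now $X$ is
centralized by $E_0$, and it is preserved by the other elements of $E$, since
these normalize $E_0$. This contradicts irreducibility. Hence $G$ preserves
$A$, and $A=P$.

If $v,x,y,w$ is a path, then $v$ and $w$ are each collinear with at least two
points of $\langle x,y\rangle$, so they have a common neighbor.
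\end{proof}

Call a point \emph{far} from a line if it is collinear with none of its points.

\begin{nummer}\label{far}
If $v$ is far from $l_e$, then no neighbor of $v$ is collinear with all three
points of $l_e$, and $v\pi_e=0$.
\end{nummer}

\begin{proof}
Let $\langle v,x\rangle=l_a$ be a line. If $u\in l_e^\#$ is collinear with $x$
or with $x+v$, then by \rf{planes} it is collinear with both, and $u\pi_a=v$.
This cannot hold for all three $u$, as their sum is $0$. By \rf{connected} we
can choose $x$ so that it holds for some $u$. Then $x$ and $x+v$ are collinear
with exactly the same two points of $l_e$, so $x\pi_e=(x+v)\pi_e$.
\end{proof}

The second half of the next proof is a variant of \cite[3.10, 3.12]{cuy}.

\begin{nummer}{\bf Theorem.}\label{dichotomy}
Either every $2$-space of $V$ is a line, or $H$ preserves a nondegenerate
symplectic form $f$ such that points $u,v$ are collinear exactly when
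$f(u,v)=1$.
\end{nummer}

\begin{proof}
Suppose that no plane is full. For a point $u$ choose a line $l_e$ on $u$, and
let $\phi_u\in V^*$ have kernel $\langle u\rangle+C_V(e)$. By \rf{planes} and
\rf{far}, a point $v$ is collinear with $u$ exactly when $\phi_u(v)=1$. Thus
$\phi_u(v)=\phi_v(u)$ and $\phi_u(u)=0$. As $P$ spans $V$, the formula
$f(\sum u_i,\sum v_j)=\sum_{i,j}\phi_{u_i}(v_j)$, for points $u_i,v_j$, gives a
well-defined symplectic form. It is nonzero and $H$-invariant, hence
nondegenerate by irreducibility.

Now suppose that some plane is full. Then every line $m$ lies in a full plane
$W$. By \rf{far}, \emph{a point far from one line of $W$ has no neighbor in
$W$}. Suppose that $v$ is far from $m$, hence from all lines of $W$. Let $x$ be
a common neighbor of $v$ and a point of $m$. By \rf{far}, $x$ has $0$ or $2$
neighbors on each line of $W$. So the indicator function of its neighbors in
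$W$ is a nonzero linear functional, and $x$ is far from the kernel. This
contradicts the italicized statement. Thus no point is far from any line.

Suppose that $u\neq v$ are noncollinear points. Put $r=u+v$, and let $X$ be
the set of points $x$ for which $x+r$ is a point not collinear with $x$. Then
$u\in X$. If $x\in X$ lies on $l_e$, then $(x+r)\pi_e=x$ by \rf{planes}. So $e$
fixes $r$ and therefore preserves $X$, whence $l_e^\#\subseteq X$. By
connectedness $X=P$ and all of $E$ fixes $r$, a contradiction. So any two
distinct points are collinear, and $P\cup\{0\}$ is a subspace, necessarily $V$.
\end{proof}

The second alternative implies the following condition, which we assume in
\rf{clique}--\rf{quadric}.
\begin{itemize}
\item[(S)] $G$ preserves a nondegenerate symplectic form $f$, and $u+v\in P$
whenever $u,v\in P$ and $f(u,v)=1$.
\end{itemize}
As $d$ is an isometry, $l$ and $C$ are orthogonal, hence both nondegenerate.
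By \rf{basic}, no vector of $C^\#$ is orthogonal to all of $Y$. For
$y,y'\in Y$ and $z\in Z$ we have
\begin{align}
&y+y'\in Y\ \text{ if } f(y,y')=0,\qquad y+y'\in Z\ \text{ if } f(y,y')=1;
\label{YY}\\
&y+z\in Y\ \text{ if } f(y,z)=1.\label{YZ}
\end{align}
Indeed, take distinct $u,u'\in l^\#$, and apply (S) to $y+u$ and, respectively,
$y'+u'$, $y'+u$ and $z$. In particular $Z\neq\emptyset$, since $C\neq0$.

\begin{nummer}\label{clique}
Suppose that no two distinct vectors of $Y^\#$ are orthogonal, and put
$\Omega=l^\#\cup Y^\#$. Then $|\Omega|\geq5$, and summation of subsets
identifies $E\F_2\Omega$ modulo its radical with $(V,f)$. The points are the
images of the $2$-subsets.
\end{nummer}

\begin{proof}
We have $|Y^\#|\geq\dim C\geq2$. By \eqref{YY} and \eqref{YZ}, $Z$ is the set
of sums of two distinct vectors of $Y^\#$. So $P$ is the set of sums of two
distinct elements of $\Omega$, and summation maps $E\F_2\Omega$ onto $V$. If
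$\chi$ is the indicator function of $l^\#$, then
$f(\alpha,\beta)=\delta_{\alpha\beta}+1+\chi(\alpha)+\chi(\beta)$ for
$\alpha,\beta\in\Omega$. The last three terms vanish when summed over two sets
of even size. So summation preserves the forms, and its kernel is the radical.
\end{proof}

\begin{nummer}\label{two}
If two distinct vectors of $Y^\#$ are orthogonal, then $C=Y+Y=Y\cup Z$.
\end{nummer}

\begin{proof}
By \eqref{YY}, $Y$ contains a $2$-space. Every $w\in Y^\#$ is orthogonal to a
nonzero vector of that space, so $w$ itself lies in a $2$-space contained in $Y$.

As $Y$ spans $C$ and $Y+Y\subseteq Y\cup Z$, it suffices to show that
$Y+Y+Y\subseteq Y+Y$. Suppose that $s=y_1+y_2+y_3\notin Y+Y$, with $y_i\in Y$.
By \eqref{YY}, $f(y_i,y_j)=1$ for $i\neq j$. As $s\neq0$, the set
$N=\{w\in Y\mid f(w,s)=1\}$ is not empty. We claim that, for every such
expression of $s$,
\begin{equation}\label{allone}
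f(w,y_1)=f(w,y_2)=f(w,y_3)=1\qquad\text{for all } w\in N .
\end{equation}
Otherwise these values are $1,0,0$, say. Then \eqref{YY} puts $y_2+w$, $y_3+w$
and $y_1+(y_2+w)$ in $Y$, and the last two have sum $s$. This proves the claim.

A $2$-space in $Y$ that meets $N$ contains two vectors $w,w'$ of $N$. By
\eqref{allone}, $x=w+w'\in Y^\#$ is orthogonal to each $y_i$. So
$s=(y_1+x)+(y_2+x)+y_3$ is a second expression of $s$. Comparing
\eqref{allone} for the two shows that $x$ is orthogonal to $N$.

Choose $y\in Y$ with $f(y,x)=1$. Then $y\notin N$, and $y$ is orthogonal to one
of $w,w'$, say to $w$. Now $y+w\in N$ and $f(y+w,x)=1$, a contradiction.
\end{proof}

\begin{nummer}\label{quadric}
In the situation of \rf{two} we have $\dim V\geq6$, and either $P=V^\#$ or
$P=Q^{-1}(1)$ for a quadratic form $Q$ with bilinear form $f$.
\end{nummer}

\begin{proof}
The nondegenerate space $C$ contains a totally isotropic $2$-space, so
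$\dim C\geq4$.

Suppose that there is $z\in Y\cap Z$. Then $Y+z=Y$, by \eqref{YY} and
\eqref{YZ}. If $y\in Y$ and $f(y,z)=1$, then $y=(y+z)+z\in Z$, so also
$Y+y=Y$. Such vectors $y$ span $C$: there is one, and adding it to a vector of
$Y\cap z^\perp$ gives another. Hence $Y=C$. Then $Z=C^\#$ by \eqref{YY}, and
$P=V^\#$.

Otherwise $C$ is the disjoint union of $Y$ and $Z$. Let $q\colon C\to\F_2$ be
the indicator function of $Z$. For $c\in C$ and $y\in Y$ we have
$q(c+y)=q(c)+f(c,y)$. This follows from \eqref{YY} if $c$ or $c+y$ lies in $Y$,
and from \eqref{YZ} if both lie in $Z$. Writing $c'\in C$ as a sum of two
vectors of $Y$, we get $q(c+c')=q(c)+q(c')+f(c,c')$. Let $Q$ be the orthogonal
sum of $q$ and the quadratic form on $l$ that is $1$ on $l^\#$. Then
$P=Q^{-1}(1)$ by \rf{basic}.
\end{proof}

For the rest of this section we take $H=G$, assume that there is a plane, and
identify $G$ in the two cases of \rf{dichotomy}. The first proof follows the
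plan of \cite[3.13]{cuy}.

\begin{nummer}{\bf Theorem.}\label{linear}
If every $2$-space is a line, then {\rm(a)}, {\rm(b)} or {\rm(c)} of Theorem
\ref{main} holds.
\end{nummer}

\begin{proof}
For a subspace $U$ put $D_U=\{e\in D\mid l_e\leq U\}$. The group
$\langle D_U\rangle$ preserves $U$ and is transitive on $U^\#$.

Suppose first that $G$ contains a transvection. Let $\Phi$ consist of $0$ and
all $\phi$ for which some $t_{v,\phi}$ lies in $G$. Taking $U=\ker\phi$, we see
that then every $t_{v,\phi}$ lies in $G$. Any two hyperplanes share a nonzero
vector $v$, and $t_{v,\phi}t_{v,\psi}=t_{v,\phi+\psi}$ for $\phi\neq\psi$. So
$\Phi$ is a $G$-invariant subspace, separating by irreducibility, and
${\rm T}(V,\Phi)\leq G$. With $\phi$, the space $\Phi$ contains
$x\mapsto\phi(xd)+\phi(xd^2)=\phi(x\pi_d)$. Hence it contains all functionals
vanishing on $C$. So ${\rm T}(V,\Phi)$ contains the group $\GL(l)$, acting
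trivially on $C$, in which $d$ lies and is conjugate to $d^{-1}$. As $d\in D$
was arbitrary, $G={\rm T}(V,\Phi)$ and $D=D^{-1}$. With \rf{class} we have (a).

Suppose now that $G$ contains no transvection. If $\dim V=3$, then $G$ has no
involution, and $|G|$ is a multiple of $21$ dividing $168$. As $G$ is generated
by elements of order $3$, we have (b).

So let $W\leq V$ have dimension $4$, and let $K\leq\GL(W)\simeq\A_8$ be the
group induced by $\langle D_W\rangle$. It is transitive on $W^\#$, and each
$e\in D_W$ fixes a vector of $W^\#$. So $45$ divides $|K|$. So does $7$, as we
see by taking for $U$ a hyperplane of $W$. Thus $K$ contains Sylow $3$- and
$7$-subgroups of $\A_8$, hence a $3$-cycle and a $7$-cycle. It is therefore
primitive on the letters it moves, and equals $\A_7$ or $\A_8$ by \rf{facts}.
The centralizer of $e|_W$ in $\GL(W)$ has order $3\cdot6=18$, so $e|_W$ is not a
$3$-cycle. If $V=W$, this gives (c).

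Finally let $\dim V\geq5$. The element $e|_W$ has at least $2520/18=140$
conjugates under $K$, while $W$ contains $35$ lines. So two distinct elements
of $D$ have the same line $m$ and agree on it. Their quotient is $n=1+\nu$
with $0\neq V\nu\leq m\leq\ker\nu$. As $n$ is not a transvection, $V\nu=m$.
Choose a $3$-space $U$ with $m\leq U\leq\ker\nu$. By transitivity on $U^\#$
there is $a\in D_U$ with $C_U(a)\leq m$. Then $nn^a=1+\nu(1+a)$, and $\nu(1+a)$
has rank $1$. So $nn^a$ is a transvection, a contradiction.
\end{proof}

\begin{nummer}{\bf Theorem.}\label{symplectic}
In the second case of \rf{dichotomy}, {\rm(d)}, {\rm(e)} or {\rm(f)} of Theorem
\ref{main} holds.
\end{nummer}

\begin{proof}
An isometry of order $3$ with $2$-dimensional commutator $m=\langle u,v\rangle$
has $m$ nondegenerate and centralizes $m^\perp$. So it is $t_ut_v$ or its
inverse $t_vt_u$. Therefore
$$D\cup D^{-1}=\{t_ut_v\mid u,v\in P,\ f(u,v)=1\}.$$
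By \rf{connected}, $G$ consists of all products of an even number of $t_v$
with $v\in P$. For $u\in l^\#$ and $z\in Z$, the element $t_ut_z\in G$ inverts
$d$. So $D=D^{-1}$.

In the situation of \rf{clique}, the $t_v$ with $v\in P$ are induced by the
transpositions of $\Omega$. The simple group ${\rm FAlt}(\Omega)$ acts
faithfully, and we have (f). Otherwise \rf{quadric} and \rf{facts} give
$G={\rm FSp}(V,f)$ or $G={\rm F}\Omega(V,Q)$. Let $x\in G$ have order $3$ and
$2$-dimensional commutator $m$. In the orthogonal case $Q$ is constant on
$m^\#$, with value $1$ because $m$ is nondegenerate. So $m^\#\subseteq P$ in
both cases, and $x\in D$.
\end{proof}

\section{Disjoint lines and groups over $\F_4$}

It remains to treat the case in which distinct spaces $l_a$, $a\in D$,
intersect in $0$. We assume this throughout the section.

For $a,b\in D$, the restriction of $\pi_b$ to $l_a$ is zero or a bijection onto
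$l_b$. Indeed, if $b$ fixes a point of $l_a$, then $l_ab=l_a$ and
$l_a\neq l_b$, so $b$ centralizes $l_a$. Write $a\to b$ if the restriction is
a bijection.

Regard $l_a$ as a $1$-dimensional $\F_4$-space on which $\omega$ acts as $a$.
(For the moment this structure is attached to $a$, not just to $l_a$.) Each
$g\in G$ induces a linear bijection $l_a\to l_{a^g}$. In coordinates, an
additive bijection between two such spaces is either $\xi\mapsto\lambda\xi$ or
$\xi\mapsto\mu\xi^2$, and we give it the \emph{sign} $+1$ or $-1$ accordingly.
The sum of two bijections of opposite signs has exactly two zeros, so it is
neither zero nor bijective. The sign of an arrow $a\to b$ is that of
$\pi_b\colon l_a\to l_b$. The sign of a directed walk is the product of the
signs of its arrows.

\begin{nummer}\label{walks}
Every closed walk has sign $+1$.
\end{nummer}

\begin{proof}
Let $a\to b\to c$ have sign $\varepsilon$. Since $b=1+\pi_bb^{-1}$, we have
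$$b\pi_c=\pi_c+\pi_bb^{-1}\pi_c\qquad\text{on } l_a .$$
Each of the three terms is zero or bijective, and the last is a bijection of
sign $\varepsilon$. So if $a\to c$, this arrow has sign $\varepsilon$. If not,
then $a^b\to c$ is an arrow of sign $\varepsilon$. As $a\to a$ has sign $+1$,
this settles closed walks of length at most $2$.

Any walk $e\to a\to b\to c$ can be shortened without changing its ends or its
sign. If $e\to b$, omit $a$. If $a\to c$, omit $b$. Otherwise use
$e\to a^b\to c$: here $b$ centralizes $l_e$, so $\pi_{a^b}=b^{-1}\pi_ab$ agrees
with $\pi_ab$ on $l_e$, and $e\to a^b$ has the sign of $e\to a$. Induction on
the length finishes the proof.
\end{proof}

\begin{nummer}\label{field}
$V$ has an $\F_4$-structure $V_4$ in which every $e\in D$ is a reflection with
center $l_e$ and eigenvalue $\omega$.
\end{nummer}

\begin{proof}
Let $a\in D$ and $g\in G$. Write $g$ as a product of elements
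$b=1+\pi_bb^{-1}$ of $D$, and expand. Then $g\pi_a$ is a sum of terms
$\pi_{b_1}b_1^{-1}\cdots\pi_{b_k}b_k^{-1}\pi_a$ with $k\geq0$. A term that is
nonzero on $l_a$ comes from a closed walk $a\to b_1\to\dots\to b_k\to a$, so it
is $\F_4$-linear on $l_a$ by \rf{walks}. Hence $\pi_a\colon l_{a^g}\to l_a$ is
$\F_4$-linear.

The map $V\to\prod_{a\in D}l_a$, $v\mapsto(v\pi_a)_a$, is injective because
$C_V(G)=0$. We have just shown that it is $\F_4$-linear on every $l_e$. As
these span $V$, its image is an $\F_4$-subspace. Transport this structure to
$V$. Then $\omega$ acts as $e$ on $l_e$, and $\pi_e$ and $e=1+\pi_ee^{-1}$ are
$\F_4$-linear.
\end{proof}

\begin{nummer}\label{adjoin}
Either $P=V^\#$ or {\rm(S)} holds.
\end{nummer}

\begin{proof}
Let $t$ act as an involution on $l$ and trivially on $C$. By \rf{basic},
$H=\langle G,t\rangle$ preserves $P$. Take $y\in Y^\#$ and $u\in l$ with
$ut\neq u$, and let $e\in D$ have $y+u\in l_e$. As $l_e\cap l=0$, we have
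$l_et\neq l_e$. As $t$ centralizes a hyperplane, $l_et\cap l_e\neq0$. So the
geometry of $H$ has a plane, and \rf{dichotomy} applies to it.
\end{proof}

For a center $m$ of an element of $D$, let $A_m$ be the intersection of the
axes of all elements of $D$ with center $m$. The next statement and its proof
are essentially \cite[3.7]{cuy}.

\begin{nummer}\label{sym}
If $m$ and $n$ are such centers and $m\leq A_n$, then $n\leq A_m$.
\end{nummer}

\begin{proof}
Every $e\in D$ with center $n$ fixes $m$, so it preserves $A_m$. If
$n\not\leq A_m$, all these $e$ centralize $A_m$. Then $A_m\leq A_n$, and the
inclusion is proper since $m\not\leq A_m$. But $A_m=A_ng$ for some $g\in G$,
and $g$ has finite order: some power $g^k$ is trivial on the finite space
$[V,g]$, and then $g^{2k}=1$. This is a contradiction.
\end{proof}

\begin{nummer}{\bf Theorem.}\label{F4linear}
If $P=V^\#$, then {\rm(g)} of Theorem \ref{main} holds.
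\end{nummer}

\begin{proof}
In this proof dimensions are over $\F_4$. Every $1$-space is the center of an
element of $D$. Let $W$ be a $2$-space. Each $e\in D$ with $l_e\leq W$ permutes
the five $1$-spaces of $W$ as a $3$-cycle, fixing $l_e$ and $C_W(e)$. If all
these $e$ fixed some $m$, then $m\leq A_n$ for the other four $1$-spaces $n$,
and \rf{sym} would give $W\leq A_m$, which is absurd. Any two of the $3$-cycles
have overlapping supports, so they generate a transitive group, which is
$\A_5$ by \rf{facts}. Thus every ordered pair of distinct $1$-spaces of $W$
occurs as $(l_a,C_W(a))$ with $a\in D$.

Let $e\in D$ have axis $A$, and let $m\neq l_e$ be a $1$-space outside $A$. Put
$W=l_e+m$, and choose $a\in D$ with $l_a=W\cap A$ and $C_W(a)\neq l_e,m$. Then
$a$ preserves $A$, and $a$ or $a^{-1}$ maps $l_e$ to $m$. So $D$ contains a
reflection with center $m$ and axis $A$.

Let $\Phi$ be the set of functionals that vanish on the axis of some element of
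$D$. It is closed under scalars and under $G$. We have shown that $D$ consists
of all maps
$$x\mapsto x+\omega^2\phi(x)v\qquad(\phi\in\Phi,\ \phi(v)=1).$$
If $\phi,\psi\in\Phi$ are independent, choose $v$ with $\phi(v)=1$ and
$\psi(v)=\omega$. The displayed map followed by $\psi$ is $\phi+\psi$. So
$\Phi$ is a subspace. It is separating since $C_V(G)=0$, and
$G={\rm R}(V_4,\Phi)$. By \rf{class}, every reflection in $G$ lies in
$D\cup D^{-1}$.
\end{proof}

\begin{nummer}{\bf Theorem.}\label{unitary}
If {\rm(S)} holds, then {\rm(h)} of Theorem \ref{main} holds.
\end{nummer}

\begin{proof}
For $e\in D$, $x\in l_e$ and $y\in V$ we have
$f(\omega x,\omega y)=f(xe,y\pi_ee)=f(x,y)$, since $C_V(e)$ is an
$\F_4$-subspace orthogonal to $l_e$. So multiplication by $\omega$ preserves
$f$. It follows that
$$h(x,y)=\sum_{\lambda\in\F_4^*}\lambda^{-1}f(\lambda x,y)$$
is a $G$-invariant Hermitian form, with $h(x,x)=f(\omega x,x)$. In particular
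$h(x,x)=1$ for all $x\in P$, and $h$ is nondegenerate by irreducibility.

The spaces $l$ and $C$ are orthogonal for $h$. Hence $h(y,y)=0$ for $y\in Y$,
while $h(z,z)=1$ for $z\in Z$. If $y\in Y^\#$, then also $\omega y\in Y^\#$,
and $f(\omega y,y)=0$. So $C=Y\cup Z$ by \rf{two}. Thus $Y$ and $Z$ are the sets
of isotropic and nonisotropic vectors of $C$, and \rf{basic} gives
$P=\{x\mid h(x,x)=1\}$. A reflection preserving $h$ has a nonisotropic center,
and is determined by its center and eigenvalue. So $D$ consists of all such
reflections with eigenvalue $\omega$, and $G={\rm FU}(V_4,h)$.
\end{proof}

This completes the proof of Theorem \ref{main}. If two distinct spaces $l_e$,
$e\in D$, meet, apply Theorems \ref{dichotomy}, \ref{linear} and
\ref{symplectic}. Otherwise apply \rf{adjoin} and Theorems \ref{F4linear} and
\ref{unitary}.

Cuypers notes that $D$ may be any normal generating set of such elements whose
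commutator spaces form one $G$-orbit. No further groups arise in this way,
since by \rf{class} the class of any one element of $D$ already generates $G$.

\end{document}
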